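\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm_main}}
\newtheorem*{introB}{Theorem \ref{thm_systole}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sys}{sys}

\title[A short proof of the Mirzakhani--Petri theorem]{A short proof of the Poisson limit theorem\\ for closed geodesics on random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mirzakhani and Petri that the lengths of the primitive closed geodesics on a Weil-Petersson random surface of large genus are asymptotically Poisson distributed. The proof never counts non-simple geodesics, and its only asymptotic input is a pair of volume ratios due to Mirzakhani. It also recovers the limit of the expected systole.
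\end{abstract}

\maketitle

\section{Introduction}

This paper is about the short closed geodesics on a random hyperbolic surface of large genus. The moduli space $\Mod_g$ of closed hyperbolic surfaces of genus $g$ has finite Weil-Petersson volume $V_g$. Dividing the volume measure by $V_g$ gives a probability measure $\PP_g$, with expectation $\EE_g$. Mirzakhani and Petri \cite{MP} found the limiting law of the bottom of the length spectrum under $\PP_g$. Our aim is to reach their result with less work.

\subsection*{Results}
For $X\in\Mod_g$, let $N_{g,[a,b]}(X)$ be the number of unoriented primitive closed geodesics on $X$ whose length lies in $[a,b]$. Let $\lambda$ be the measure on $[0,\infty)$ with density $(\cosh t-1)/t$, and write
\[
\lambda_{[a,b]}=\int_a^b\frac{\cosh t-1}{t}\,dt .
\]
Section \ref{sec_spectrum} contains the proof of the main theorem of \cite{MP}:

\begin{introA}
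Let $0\le a_1<b_1\le a_2<b_2\le\dots\le a_k<b_k$. As $g\to\infty$, the random vector $(N_{g,[a_1,b_1]},\dots,N_{g,[a_k,b_k]})$ converges in distribution to a vector of independent Poisson variables with means $\lambda_{[a_1,b_1]},\dots,\lambda_{[a_k,b_k]}$.
\end{introA}

Our error terms are explicit in the lengths. Because of this, the second theorem of \cite{MP}, on the length $\sys$ of a shortest closed geodesic, follows in a few lines (Section \ref{sec_systole}):

\begin{introB}
We have $\displaystyle\lim_{g\to\infty}\EE_g[\sys]=\int_0^\infty e^{-\lambda_{[0,R]}}\,dR$.
\end{introB}

Beyond basic facts about curves on surfaces, we use four results, all stated in Section \ref{sec_background}: Mirzakhani's integration formula, her volume recursion, her two volume ratios, and the method of moments.

\subsection*{Notes and references}
In \cite{MP}, the method of moments is applied to the variables $N_{g,[a,b]}$ themselves, so tuples of crossing geodesics have to be counted. This takes Basmajian's inequalities \cite{Bas} to bound the number of crossings, a bound on the topology of the subsurface that a tuple fills, and a bound on the number of geodesics in that subsurface. Gatignol and Thomas \cite{GT} treat crossings in the same way when they extend the theorem to surfaces with $o(\sqrt g)$ cusps. The volume estimates of \cite{MP} are derived from bounds on intersection numbers on $\overline{\Mod}_{g,n}$ and from the asymptotic formula of Mirzakhani and Zograf \cite{MZ}. None of these steps appears below. We do keep from \cite{MP} the method of moments, the computation of the main term, the rarity of separating multicurves as the source of all error bounds, and Mirzakhani's second moment argument for the systole.

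The idea of discarding surfaces with crossings before taking moments is not new. The closest precedent is due to Budd and Lions, who study tight geodesics on surfaces with many cusps. They show that surfaces with short crossings contribute negligibly to the expected number of disjoint simple tuples \cite[Proposition 5.3]{BL}. Our Proposition \ref{prp_loss} is the analogue for ordinary geodesics on closed surfaces. Huang \cite{Hua} uses a related deletion for figure-eight geodesics. Lipnowski and Wright \cite{LW} and Anantharaman and Monk \cite{AM2} remove tangled surfaces from averages by inclusion-exclusion. For the empty multicurve, Lemma \ref{lem_extension} is essentially the observation of Monk and Thomas \cite{MT} that a short crossing forces a short pair of pants or one-holed torus.

The statements of Section \ref{sec_volumes} are variants of known estimates; see \cite{Mir2,AM1}, \cite[Section 3]{MP} and \cite[Lemma 22]{NWX}. We give direct proofs of them. The first rests on a standard principle for convolutions of factorially growing sequences, as in \cite{Ben}.

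\subsection*{Idea of the proof}
Call a tuple of disjoint simple closed geodesics a multicurve. The integration formula expresses the expected number of short multicurves through volumes of the cut surfaces. In large genus, the non-separating multicurves produce the factorial moments of the Poisson limit, and the separating ones are rare. The dependence of the volumes on the boundary lengths comes from one inequality for the kernel of Mirzakhani's recursion.

To avoid crossing geodesics, we set all counts to zero on the set $\Bad_T$ of surfaces where geodesics of length at most $T$ cross. The modified factorial moments count multicurves only, but we must show that few multicurves are lost with $\Bad_T$. It is not enough that $\Bad_T$ is unlikely, since a rare surface could carry many of them. The key point is that on a surface in $\Bad_T$, \emph{every} short multicurve becomes separating once at most three short curves are appended to it. A multicurve can be read off from its extension. So the lost multicurves inject into the separating ones, which have already been counted.

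\subsection*{Remark}
We quote the volume ratios (Theorem \ref{thm_ratios}) and do not simplify their proof, which passes through estimates similar to those of Section \ref{sec_volumes}. They are weaker than the asymptotic formula quoted in \cite{MP}. Also, the proof in \cite{MP} shows along the way that the moments of the unmodified counts converge. Neither theorem asserts this, and we do not reprove it.

\section{Background}\label{sec_background}

Closed geodesics are unoriented, and our closed surfaces have genus $g\ge3$. For $L\in[0,\infty)^n$ we write $|L|=L_1+\dots+L_n$. We refer to \cite{Bus} for the basic geometry of hyperbolic surfaces.

\subsection{Weil-Petersson volumes}
For $2g-2+n\ge1$, let $\Sigma_{g,n}$ be the compact connected oriented surface of genus $g$ with $n$ numbered boundary components. Let $V_{g,n}(L)$ be the Weil-Petersson volume of the moduli space of hyperbolic structures on it with geodesic boundary of lengths $L$. This is a symmetric polynomial in $L$ \cite{Mir1}, and we put $V_{g,n}=V_{g,n}(0)>0$. We use the convention
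\[
V_{0,3}(L)=1,\qquad V_{1,1}(L)=\frac{L^2+4\pi^2}{48},
\]
which absorbs the factors of $2$ attached to one-holed tori in \cite{Mir1}.

By a \emph{numbered surface} we mean a compact oriented surface $\Sigma$, possibly disconnected, with boundary components numbered $1,\dots,n$. We require each component of $\Sigma$ to have non-empty boundary and negative Euler characteristic, and we identify surfaces that differ by a homeomorphism preserving the orientation and the numbering. Let $V_\Sigma(L)$ be the product of the volumes of the components, and $V_\Sigma=V_\Sigma(0)$. Let $\Dis_{m,n}$ be the finite set of \emph{disconnected} numbered surfaces with $n$ boundary components and Euler characteristic $-m$.

\subsection{The integration formula}
A \emph{$K$-multicurve} on $X\in\Mod_g$ is an ordered $K$-tuple of pairwise disjoint simple closed geodesics. It is \emph{separating} if its complement is disconnected. Its \emph{type} is its orbit under the mapping class group.

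For each type $\tau$ with $K\ge1$, choose a representative, cut along it, and give the numbers $2i-1$ and $2i$ to the two sides of the $i$th curve. The result is a numbered surface $\Sigma(\tau)$, from which $\tau$ is recovered by regluing. So distinct separating types give distinct elements of $\Dis_{2g-2,2K}$. For $g\ge K$ there is exactly one non-separating type, and it gives $\Sigma_{g-K,2K}$.

\begin{thm}[Mirzakhani \cite{Mir1}]\label{thm_integration}
For every Borel set $A\subset[0,\infty)^K$, the expected number of multicurves of type $\tau$ with length vector in $A$ equals
\[
\frac{C_\tau}{V_g}\int_A V_{\Sigma(\tau)}(x_1,x_1,\dots,x_K,x_K)\,x_1\cdots x_K\,dx .
\]
Here $0<C_\tau\le1$, and $C_\tau=2^{-K}$ for the non-separating type.
\end{thm}

\subsection{The recursion}
For $s,t\in\RR$, put
\[
H(s,t)=\frac1{1+e^{(s+t)/2}}+\frac1{1+e^{(s-t)/2}} .
\]

\begin{thm}[Mirzakhani \cite{Mir1}; see also {\cite[Theorem 18]{Do}}]\label{thm_recursion}
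Let $n\ge1$ and $m=2g-2+n\ge2$. Write $L'=(L_2,\dots,L_n)$, and let $L'_j$ be $L'$ with $L_j$ deleted. Then
\begin{align*}
\frac{\partial}{\partial t}\big(t\,V_{g,n}(t,L')\big)
&=\frac12\sum_\Sigma\int_0^\infty\!\!\int_0^\infty H(x+y,t)\,V_\Sigma(x,y,L')\,xy\,dx\,dy\\
&\quad+\frac12\sum_{j=2}^n\int_0^\infty\big(H(x+L_j,t)+H(x-L_j,t)\big)V_{g,n-1}(x,L'_j)\,x\,dx .
\end{align*}
The first sum runs over the numbered surfaces $\Sigma$ that yield $\Sigma_{g,n}$ when a pair of pants is glued to their first two boundary components.
\end{thm}

Each such $\Sigma$ is either $\Sigma_{g-1,n+1}$ or an element of $\Dis_{m-1,n+1}$. The kernel in the second line is usually written $H(x,t+L_j)+H(x,t-L_j)$, which is the sum of the same four fractions.

\subsection{Two volume ratios}

\begin{thm}[Mirzakhani {\cite[Theorem 1.2]{Mir2}}]\label{thm_ratios}
For each fixed $n\ge0$, as $g\to\infty$,
\[
\frac{V_{g,n+1}}{2g\,V_{g,n}}=4\pi^2+O(1/g)
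\qquad\text{and}\qquad
\frac{V_{g,n}}{V_{g-1,n+2}}=1+O(1/g).
\]
\end{thm}

\subsection{The method of moments}
Write $(N)_r=N(N-1)\cdots(N-r+1)$, with $(N)_0=1$.

\begin{thm}[{\cite[Chapter 1]{Bol}}]\label{thm_moments}
For each $g$, let $(N_1,\dots,N_k)$ be a random vector of non-negative integers. Suppose that there are $\lambda_1,\dots,\lambda_k>0$ with
\[
\lim_{g\to\infty}\EE_g\Big[\prod_{i=1}^k(N_i)_{r_i}\Big]=\prod_{i=1}^k\lambda_i^{r_i}
\]
for all integers $r_1,\dots,r_k\ge0$. Then $(N_1,\dots,N_k)$ converges in distribution to a vector of independent Poisson variables with means $\lambda_1,\dots,\lambda_k$.
\end{thm}

\section{Estimates on Weil-Petersson volumes}\label{sec_volumes}

In this section, implied constants depend on $n$ only. For $m\ge1$, let $w_m=V_{g,n}$, where $(g,n)$ is determined by $2g-2+n=m$ and $n\in\{1,2\}$. Theorem \ref{thm_ratios} gives
\begin{equation}\label{eq_w}
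V_{g,n}\asymp w_{2g-2+n}\quad\text{for each fixed }n\ge0,
\qquad
\frac{w_{m+1}}{w_m}\sim4\pi^2m\quad\text{as }m\to\infty .
\end{equation}
Since all volumes are positive, the first comparison holds for all $g$, not only for large $g$.

We first show that disconnected surfaces have small total volume.

\begin{lem}\label{lem_disconnected}
For fixed $n$, we have $\displaystyle\sum_{\Sigma\in\Dis_{m,n}}V_\Sigma=O(w_m/m)$.
\end{lem}

\begin{proof}
Put $u_m=w_m/\big((4\pi^2)^m\,m!\big)$. Then $u_{m+1}/u_m\to1$, so there is a constant $C$ such that $u_i\le C(6/5)^i$ and $u_{m-i}/u_m\le C(6/5)^i$ whenever $1\le i<m$. For $1\le i\le m/2$ we also have $\binom mi\ge(m/i)^i\ge2^{i-1}m/i$, and hence
\[
\frac{w_iw_{m-i}}{w_m}=\binom mi^{-1}\frac{u_iu_{m-i}}{u_m}\le\frac{2C^2}{m}\,i\Big(\frac{18}{25}\Big)^i .
\]
Summing over $i$ shows that the convolution $(w*w)_m=\sum_{i=1}^{m-1}w_iw_{m-i}$ is $O(w_m/m)$. In particular $w*w\le C'w$ termwise for some $C'$. So the $q$-fold convolution satisfies $w^{*q}\le(C')^{q-2}\,w*w$ for every $q\ge2$.

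An element of $\Dis_{m,n}$ is determined by a partition of $\{1,\dots,n\}$ into $q\ge2$ blocks, together with the Euler characteristics of the $q$ components. By \eqref{eq_w}, each of the finitely many partitions contributes $O\big((w^{*q})_m\big)=O(w_m/m)$.
\end{proof}

Next we determine how the volumes depend on the boundary lengths. Put
\[
\sigma(t)=\frac{\sinh(t/2)}{t/2},\qquad\text{so that}\qquad 1+\frac{t^2}{24}\le\sigma(t)\le e^{t/2}\quad\text{for }t\ge0 .
\]

\begin{prp}\label{prp_sinh}
Fix $n\ge1$. For all $g$ with $m=2g-2+n\ge1$ and all $L\in[0,\infty)^n$,
\[
0\le\prod_{i=1}^n\sigma(L_i)-\frac{V_{g,n}(L)}{V_{g,n}}=O\Big(\frac{e^{|L|}}m\Big).
\]
In particular, every numbered surface $\Sigma$ satisfies
\begin{equation}\label{eq_upper}
V_\Sigma(L)\le e^{|L|/2}\,V_\Sigma .
\end{equation}
\end{prp}

\begin{proof}
For $m=1$ this follows from the formulas for $V_{0,3}$ and $V_{1,1}$, because $4\pi^2>24$. So let $m\ge2$. We claim that for all $s,t\in\RR$,
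\begin{equation}\label{eq_kernel}
0\le\cosh(t/2)\,H(s,0)-H(s,t)\le2e^{-s}\cosh t .
\end{equation}
With $u=e^{s/2}$ and $c=\cosh(t/2)\ge1$, the first inequality is
\[
H(s,t)=\frac{2(1+cu)}{1+2cu+u^2}\le\frac{2c(1+u)}{(1+u)^2}=c\,H(s,0).
\]
For the second, use $z^{-1}-z^{-2}\le(1+z)^{-1}\le z^{-1}$ for $z>0$. This gives $H(s,t)\ge2ce^{-s/2}-2e^{-s}\cosh t$ and $H(s,0)\le2e^{-s/2}$.

The right-hand side of Theorem \ref{thm_recursion} has the form $\int_\RR H(s,t)\,d\mu(s)$, where $\mu$ is a positive measure that depends on $g$, $n$ and $L'$ but not on $t$. Its value at $t=0$ is $V_{g,n}(0,L')$. Integrate \eqref{eq_kernel} against $\mu$ and then average over $t\in[0,L_1]$. The average of $\cosh(t/2)$ is $\sigma(L_1)$, so
\begin{equation}\label{eq_step}
0\le\sigma(L_1)\,V_{g,n}(0,L')-V_{g,n}(L)\le2e^{L_1}\int_\RR e^{-s}\,d\mu(s).
\end{equation}
By symmetry we may apply the first inequality to each variable in turn. This proves $V_{g,n}(L)\le V_{g,n}\prod_i\sigma(L_i)$ for all $g$ and $n$, and hence \eqref{eq_upper}.

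The integral in \eqref{eq_step} is the right-hand side of Theorem \ref{thm_recursion} with $H(s,t)$ replaced by $e^{-s}$. Using \eqref{eq_upper} and $\int_0^\infty xe^{-x/2}dx=4$, we get
\[
\int_\RR e^{-s}\,d\mu(s)\le e^{|L'|}\Big(8\sum_\Sigma V_\Sigma+4\sum_{j=2}^nV_{g,n-1}\Big).
\]
All surfaces on the right have Euler characteristic $1-m$. By \eqref{eq_w} and Lemma \ref{lem_disconnected}, the bracket is $O(w_{m-1})=O(V_{g,n}/m)$. So the difference in \eqref{eq_step} is $O(e^{|L|}V_{g,n}/m)$.

Finally, set $L_1,\dots,L_n$ to zero one at a time. The error made at step $i$ is $O(e^{L_i+\dots+L_n}V_{g,n}/m)$, and it is multiplied by $\prod_{j<i}\sigma(L_j)\le e^{L_1+\dots+L_{i-1}}$. Adding the $n$ errors completes the proof.
\end{proof}

\section{The length spectrum}\label{sec_spectrum}

We now prove the main theorem.

\begin{thm}[Mirzakhani--Petri]\label{thm_main}
Let $0\le a_1<b_1\le a_2<b_2\le\dots\le a_k<b_k$. As $g\to\infty$, the random vector $(N_{g,[a_1,b_1]},\dots,N_{g,[a_k,b_k]})$ converges in distribution to a vector of independent Poisson variables with means $\lambda_{[a_1,b_1]},\dots,\lambda_{[a_k,b_k]}$.
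\end{thm}

For a Borel set $A\subset[0,\infty)^K$, let $Z_A(X)$ be the number of $K$-multicurves on $X$ with length vector in $A$. Let $S_{K,T}(X)$ be the number of separating $K$-multicurves whose curves all have length at most $T$. For $K=0$ there is only the empty multicurve, so $Z_{[0,T]^0}=1$ and $S_{0,T}=0$. In this section $g$ is large in terms of $K$, and implied constants depend on $K$ only.

We begin by counting multicurves.

\begin{prp}\label{prp_multicurves}
Let $K\ge1$ and $T>0$, and let $A\subset[0,T]^K$ be a Borel set. Then
\[
\EE_g[S_{K,T}]=O\Big(\frac{e^{2KT}}g\Big)
\qquad\text{and}\qquad
\EE_g[Z_A]=\lambda^{\otimes K}(A)+O\Big(\frac{e^{3KT}}g\Big).
\]
\end{prp}

\begin{proof}
Summing Theorem \ref{thm_integration} over the separating types and using \eqref{eq_upper} gives
\[
\EE_g[S_{K,T}]\le\Big(\int_0^Txe^x\,dx\Big)^K\frac1{V_g}\sum_{\Sigma\in\Dis_{2g-2,2K}}V_\Sigma .
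\]
This is $O(e^{2KT}/g)$ by Lemma \ref{lem_disconnected} and \eqref{eq_w}.

It remains to treat the non-separating type. Theorem \ref{thm_ratios} gives $V_{g-K,2K}/V_g=1+O(1/g)$. So by Proposition \ref{prp_sinh},
\[
\frac{V_{g-K,2K}(x_1,x_1,\dots,x_K,x_K)}{V_g}=\prod_{i=1}^K\sigma(x_i)^2+O\Big(\frac{e^{2|x|}}g\Big).
\]
Multiply by $2^{-K}x_1\cdots x_K$ and integrate over $A$. Since $\frac t2\sigma(t)^2=(\cosh t-1)/t$, the main term gives $\lambda^{\otimes K}(A)$. The error is $O(e^{3KT}/g)$.
\end{proof}

Let $\Bad_T\subset\Mod_g$ be the set of surfaces on which some primitive closed geodesic of length at most $T$ crosses itself or another such geodesic. Outside $\Bad_T$, these geodesics are simple and pairwise disjoint. The next lemma is all that we need to know about crossings.

\begin{lem}\label{lem_extension}
Let $X\in\Bad_T$, and let $\Gamma$ be a possibly empty multicurve on $X$ whose curves have length at most $T$. Then $\Gamma$ can be extended to a separating multicurve by appending at most three curves, each of length at most $6T$.
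\end{lem}

\begin{proof}
Let $Y$ be $X$ cut along $\Gamma$. If $Y$ is disconnected, there is nothing to append. So assume that $Y$ is connected. Its universal cover $\widetilde Y$ is a convex subset of the hyperbolic plane, and $\pi_1(Y)$ injects into $\pi_1(X)$.

We first find a connected finite graph $G\subset Y$, of length at most $3T$, whose fundamental group has non-abelian image in $\pi_1(Y)$. Let $\alpha$ and $\beta$ be crossing primitive geodesics of length at most $T$, possibly equal.
\begin{itemize}
\item If neither crosses $\Gamma$, then neither belongs to $\Gamma$, so both lie in the interior of $Y$. Take $G=\alpha\cup\beta$.
\item Otherwise, one of them contains an arc $\eta$ in $Y$ that runs transversally from $\partial Y$ to $\partial Y$. Take for $G$ the union of $\eta$ and the one or two boundary components that it meets.
\end{itemize}
In both cases, some component of the preimage of $G$ in $\widetilde Y$ contains two distinct lines that cover closed geodesics. They are crossing lifts of $\alpha$ and $\beta$ in the first case, and the boundary lines joined by a lift of $\eta$ in the second. The deck translations along these lines preserve that component, whose stabilizer is the image of $\pi_1(G)$. They do not commute, because their axes differ.

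Choose a spanning tree of $G$. The remaining edges give generators of $\pi_1(G)$, and two of these must have non-commuting images. The tree and these two edges form a connected graph $G_0$ of Euler characteristic $-1$. Push $G_0$ into the interior of $Y$ by an isotopy, and let $P$ be a regular neighborhood of the result. Then $P$ is a pair of pants or a one-holed torus, and $\pi_1(P)$ has non-abelian image. No component of $\partial P$ is contractible in $X$: otherwise this image would be a quotient of the fundamental group of an annulus or a torus. Each component of $\partial P$ is homotopic to a path that runs along each edge of $G_0$ at most twice. So its geodesic representative has length at most $6T$.

Thus $\Gamma\cup\partial P$ is a system of disjoint essential simple closed curves on $X$, and the interior of $P$ is a component of its complement. Replace each curve by its geodesic representative, listing equal geodesics once. This collapses the complementary annuli and preserves the topology of the other complementary components. We obtain a multicurve that extends $\Gamma$ by at most three curves and has a complementary component of Euler characteristic $-1$. Since $\chi(X)\ne-1$, it is separating.
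\end{proof}

\begin{prp}\label{prp_loss}
For $K\ge0$ and $T>0$,
\[
\EE_g\big[Z_{[0,T]^K}\,\one_{\Bad_T}\big]=O\Big(\frac{e^{12(K+3)T}}g\Big).
\]
In particular, $\PP_g[\Bad_T]=O(e^{36T}/g)$.
\end{prp}

\begin{proof}
On a surface in $\Bad_T$, choose an extension as in Lemma \ref{lem_extension} for each multicurve counted by $Z_{[0,T]^K}$. Distinct multicurves have distinct extensions, since each consists of the first $K$ entries of its extension. Therefore
\[
Z_{[0,T]^K}\,\one_{\Bad_T}\le S_{K,6T}+S_{K+1,6T}+S_{K+2,6T}+S_{K+3,6T}.
\]
Take expectations and apply Proposition \ref{prp_multicurves}. The last assertion is the case $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $T=b_k$ and $N_i^*=N_{g,[a_i,b_i]}\,(1-\one_{\Bad_T})$. Given integers $r_1,\dots,r_k\ge0$ with sum $K\ge1$, put $A=\prod_i[a_i,b_i]^{r_i}$. By Theorem \ref{thm_integration}, almost surely no simple closed geodesic has length equal to one of the $b_i$, so common endpoints of the intervals play no role. Hence $\prod_i(N_i^*)_{r_i}$ almost surely counts, outside $\Bad_T$, the $K$-tuples of distinct primitive geodesics with length vector in $A$. These tuples are exactly the multicurves, so
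\[
\prod_{i=1}^k(N_i^*)_{r_i}=Z_A-Z_A\,\one_{\Bad_T}\qquad\text{almost surely.}
\]
Propositions \ref{prp_multicurves} and \ref{prp_loss} now give
\begin{equation}\label{eq_moments}
\EE_g\Big[\prod_{i=1}^k(N_i^*)_{r_i}\Big]=\prod_{i=1}^k\lambda_{[a_i,b_i]}^{r_i}+O\Big(\frac{e^{12(K+3)T}}g\Big).
\end{equation}
By Theorem \ref{thm_moments}, the vector $(N_1^*,\dots,N_k^*)$ has the stated limit. It agrees with $(N_{g,[a_1,b_1]},\dots,N_{g,[a_k,b_k]})$ outside $\Bad_T$, and $\PP_g[\Bad_T]\to0$.
\end{proof}

\section{The systole}\label{sec_systole}

The uniformity of \eqref{eq_moments} in $T$ supplies the tail bound needed for the expected systole.

\begin{thm}[Mirzakhani--Petri]\label{thm_systole}
We have $\displaystyle\lim_{g\to\infty}\EE_g[\sys]=\int_0^\infty e^{-\lambda_{[0,R]}}\,dR$.
\end{thm}

\begin{proof}
We have $\EE_g[\sys]=\int_0^\infty\PP_g[\sys>R]\,dR$, and the integrand tends to $e^{-\lambda_{[0,R]}}$ by Theorem \ref{thm_main}. It suffices to dominate it by an integrable function for all large $g$.

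Let $1\le T\le\frac1{60}\log g$, and put $N^*=N_{g,[0,T]}(1-\one_{\Bad_T})$ and $\Lambda=\lambda_{[0,T]}\asymp e^T/T$. By \eqref{eq_moments} with $K=1$ and $K=2$,
\[
\EE_g[(N^*-\Lambda)^2]=\EE_g[(N^*)_2]+(1-2\Lambda)\,\EE_g[N^*]+\Lambda^2=\Lambda+O(e^{60T}/g)=O(\Lambda).
\]
If $\sys>T$ then $N^*=0$, so Markov's inequality gives
\[
\PP_g[\sys>T]\le\Lambda^{-2}\,\EE_g[(N^*-\Lambda)^2]=O(Te^{-T}).
\]

An open disc of radius $\sys(X)/2$ embeds in $X$. Comparing areas gives $\sys(X)\le2\log(4g-2)\le6\log g$, so the integrand vanishes for $R>6\log g$. For $360\le R\le6\log g$, taking $T=R/360$ bounds it by $O(Re^{-R/360})$. For $R\le360$ it is at most $1$. The theorem follows by dominated convergence.
\end{proof}

\end{document}
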